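# Concave corner terms in the causal set action in three or more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean causal set action is determined, to leading order in the discreteness length $l$ and in every dimension $d\ge3$, for flat spacetimes with a spacelike or null hole whose edge bounds a convex polytope in a spacelike hyperplane. Such an edge, or concave joint, was conjectured to contribute a local term diverging like $\ln(1/l)$. It is proved instead that the mean action diverges like $-l^{-(d-1)}$. The coefficient is nonlocal and is given by an explicit, strictly positive integral over the light rays that graze the joint. This corner term outgrows the $l^{-1}$ term associated with a timelike boundary. The same law is proved for the trousers spacetime.

## 1 Introduction

One route to a quantum dynamics for causal sets [1] replaces the gravitational path integral by a finite sum of $e^{iS(\mathcal C)/\hbar}$ over causal sets $\mathcal C$ of fixed cardinality. The usual choice for $S$ is the Benincasa-Dowker-Glaser (BDG) action [2,3,4]. Whether the sum can exclude spacetimes with edges, holes or changes of topology depends on how $S$ behaves on the causal sets that approximate them. The first quantity to compute is its mean over Poisson sprinklings as $l\to0$.

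For flat and weakly curved causal diamonds the mean tends to the Einstein-Hilbert action plus the volume of the joint, where the past and future boundaries meet [5,6,7]. Less is known without global hyperbolicity. Benincasa, Dowker and Schmitzer found a logarithmic divergence for the two-dimensional trousers [8], and Chevalier studied two-dimensional holes and timelike boundaries [9].

Dowker, Liu and Lloyd-Jones [10] gave evidence for three local terms: a divergence like $l^{-1}$ from a timelike boundary, a finite term from a convex joint, and a logarithmic divergence from the concave joint of a hole. Their evidence for the last is two-dimensional, and they left higher dimensions open.

In this work we show that the concave joint conjecture is false for every $d\ge3$, and we find the law that replaces it. The new effect comes from pairs of points that are far apart and nearly null related, along a ray passing within a distance of order $l$ of the joint. The BDG coefficients cancel the leading contribution of ordinary light rays [3,11]. We show that they also cancel that of rays diffracted by the joint, but not that of the penumbra between light and shadow.

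The division into direct rays, diffracted rays and penumbra is borrowed from Keller's theory of diffraction [12]. The sign of the result follows from an analogue, for interval volumes, of Babinet's principle [13]. No result from optics is assumed. A dependence on the infrared cutoff above two dimensions is also known for counts of links across a horizon [14].

## 2 The Causal Set Action

### 2.1 Mean of the action

Let $N$ be the cardinality of $\mathcal C$, and $N_i$ the number of related pairs with exactly $i-1$ elements between them. The BDG action is

$$\frac1\hbar S^{(d)}(\mathcal C)=-\Big(\frac l{l_p}\Big)^{d-2}\Big(\alpha_dN+\beta_d\sum_{i=1}^{n_d}C_i^{(d)}N_i\Big),\qquad n_d=\lfloor d/2\rfloor+2 .$$

Of the constants $\alpha_d$ and $\beta_d$ [3,4] we need only $\beta_d>0$ and $\alpha_3=-\beta_3$. For a sprinkling of $M$ at density $\rho=l^{-d}$, the Poisson distribution gives

$$\mathcal S(M):=\frac{l_p^{d-2}}\hbar\langle\boldsymbol S^{(d)}_\rho(M)\rangle=-\alpha_dl^{-2}|M|-\beta_dl^{-d-2}\mathcal X,\qquad \mathcal X=\iint_{x\prec y}k(\rho V_{xy})\,dx\,dy. \tag{1}$$

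Here $|M|$ is the volume of $M$ and $V_{xy}$ is the volume of the interval between $x$ and $y$. By equations (12) and (13) of [3], which define the $C_i^{(d)}$,

$$k(z)=\prod_{j=1}^{n_d-1}\Big(1+\frac d{2j}z\frac{d}{dz}\Big)e^{-z},\qquad \hat k(\sigma):=\int_0^\infty z^{\sigma-1}k(z)\,dz=\Gamma(\sigma)\prod_{j=1}^{n_d-1}\Big(1-\frac{d\sigma}{2j}\Big).$$

It follows that

$$\hat k(2/d)=0,\qquad \hat k(3/d)<0,\qquad |k(z)|+|k'(z)|\le Ce^{-z/2}. \tag{2}$$

Throughout, $C$ and $c$ are positive constants that depend only on $d$ and the spacetime and may change from line to line. We use the chronological relation, which almost surely gives the same causal set as the causal one. In Minkowski space $\mathbb M^d$ we write $I(x,y)$ for the open interval and $\tau(x,y)$ for the proper time. Thus $|I(x,y)|=\zeta_d\tau^d$, with $\zeta_d=\pi^{(d-1)/2}/\big(2^{d-1}d\,\Gamma(\frac{d+1}2)\big)$.

### 2.2 Holes and regimes

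**Definition.** Let $\Sigma=\{t=0\}\subset\mathbb M^d$, and let $P\subset\Sigma$ be a compact convex polytope of dimension $d-1$. Let $f_\pm\ge0$ be 1-Lipschitz functions on $\Sigma$ that vanish outside $P$. The set

$$K=\{(t,q):q\in P,\ -f_-(q)\le t\le f_+(q)\}$$

is a *polyhedral hole*, and $J=\partial P$ is its *concave joint*.

The choice $f_\pm=0$ gives a slit. Taking $f_\pm$ to be the distance to $\Sigma\setminus P$ gives a hole with null faces, and smaller multiples of this distance give spacelike faces.

Let $D$ be any bounded open convex set containing $K$, and put $M=D\setminus K$. The order and the intervals are those of the spacetime $\tilde M=\mathbb M^d\setminus K$. As in the treatment of holes in [10], two points are therefore related only if a causal curve avoiding $K$ joins them.

If $D$ is causally convex, a diamond for instance, this is the *isolated regime*, in which $M$ is a spacetime in its own right. If $D$ has a timelike boundary, it is the *embedded regime* with ambient spacetime $\tilde M$. The theorem covers both cases.

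### 2.3 The conjecture and the result

**Conjecture** ([10], Section 6.2). A concave joint contributes $b_d\,\mathrm{Vol}_{d-2}(J)\ln(\rho|M|)$ to $\mathcal S(M)$, where $b_d$ depends only on $d$.

The correct law involves a universal function, which we now define. For $s,u\in(0,1)$ with $u\ne s$, let $\vartheta\in(0,\pi/2)$ be given by

$$\cos^2\vartheta=\min\Big\{\frac{u(1-s)}{s(1-u)},\frac{s(1-u)}{u(1-s)}\Big\}.$$

For a function $f(u,\xi)$ put

$$\Psi[f]=\frac1{\mathcal N}\int_0^1du\,\big(u(1-u)\big)^{d/2-1}\int_{\mathbb R}d\xi\,(1-f)_+^{(d-1)/2},$$

where $z_+=\max(z,0)$ and $\mathcal N$ is fixed by $\Psi[\xi^2]=1$. For $|\eta|<1$ define

$$\psi_s(\eta)=\Psi\Big[\xi^2+\frac{(\eta-\xi\cos\vartheta)_+^2}{\sin^2\vartheta}\Big],\qquad\bar\psi_s(\eta)=\Psi\Big[\xi^2+\frac{(\eta-\xi\cos\vartheta)^2}{\sin^2\vartheta}\Big], \tag{3}$$

$$\Delta_d(s)=\int_0^1\Big[1+\bar\psi_s(\eta)^{-3/d}-\psi_s(\eta)^{-3/d}-\psi_s(-\eta)^{-3/d}\Big]d\eta. \tag{4}$$

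For $p\in J$ and $\omega\in S^{d-2}$, let $\omega_\parallel$ be the component of $\omega$ tangent to $J$. Let $T_\pm(p,\omega)$ be the time at which the ray $t\mapsto p\pm t(1,\omega)$ leaves $D$.

**Theorem 1.** *Let $d\ge3$ and let $M=D\setminus K$ be as above. The function $\Delta_d$ is bounded and strictly positive, and*

$$\lim_{l\to0}l^{d-1}\mathcal S(M)=-\kappa_d\,\mathcal G(M),\qquad\kappa_d=-\frac{\beta_d\,\hat k(3/d)}{d\,\zeta_d^{3/d}}>0, \tag{5}$$

*where*

$$\mathcal G(M)=\int_Jdp\int_{S^{d-2}}d\omega\,|\omega_\parallel|\int_0^{T_-}\!dt_1\int_0^{T_+}\!dt_2\,\sqrt{t_1t_2}\,(t_1+t_2)^{d-4}\,\Delta_d\Big(\frac{t_1}{t_1+t_2}\Big)\in(0,\infty). \tag{6}$$

For example, $\kappa_4=\Gamma(3/4)(24/\pi)^{3/4}/(16\sqrt6)$. The conjecture therefore fails in two ways. The divergence is the power $\rho^{1-1/d}$, and its coefficient depends on how far light can travel from the joint.

By (1), we must find $\mathcal X$ up to an error $o(l^3)$.

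### 2.4 Weighted integral method

When the interval is a full diamond, we follow [9] and integrate first over $x$ at fixed $v=y-x=(v^0,\mathbf v)$. This leaves a weight $g(v)$.

**Lemma 1.** *Let $g$ be a function of bounded support on the future cone. Suppose that it is uniformly Lipschitz in $v^0$ and that $|g(v)-g_0|\le Cv^0$. Then*

$$\int g(v)\,k(\rho\zeta_d\tau^d)\,dv=\mathbf 1_{d=3}\,g_0l^3+O(l^4|\ln l|).$$

*Proof.* Choose $L$ so that $g=0$ for $|\mathbf v|\ge L$, and put $\sigma=\tau^2$. The integral is $\int_0^\infty Q(\sigma)k(\rho\zeta_d\sigma^{d/2})\,d\sigma$, where

$$Q(\sigma)=\int_{|\mathbf v|<L}\frac{g(v)}{2v^0}\,d\mathbf v,\qquad v^0=\sqrt{\sigma+|\mathbf v|^2}.$$

The part $g-g_0$ contributes at most $C\int(v^0)^{-2}d\mathbf v$ to $|Q'|$, and the part $g_0$ at most $C\int(v^0)^{-3}d\mathbf v$. Both are $O(1+|\ln\sigma|)$, except for the second when $d=3$. In that case $g_0$ contributes exactly $\pi g_0(\sqrt{\sigma+L^2}-\sqrt\sigma)$ to $Q$. Hence

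$$Q(\sigma)=Q(0)-\mathbf 1_{d=3}\,\pi g_0\sqrt\sigma+O\big(\sigma(1+|\ln\sigma|)\big).$$

The constant integrates to zero because $\hat k(2/d)=0$. For $d=3$ we have $\zeta_3=\pi/12$, and the square root gives $-8g_0l^3\hat k(1)=g_0l^3$. ∎

## 3 A Single Straight Edge

### 3.1 Babinet's principle

Let $x=(-t_1,\mathbf x)$ and $y=(t_2,\mathbf y)$ be related in $\mathbb M^d$, with $t_1,t_2>0$. Their *lens* is the open convex set $\mathcal L=I(x,y)\cap\Sigma$. For $U\subset\Sigma$ define

$$V_U=\Big|\bigcup_{q\in U\cap\mathcal L}I(x,q)\cup I(q,y)\Big|.$$

This is the volume of the interval when curves must cross $\Sigma$ in $U$. It increases with $U$, it is unchanged when $U$ is replaced by its closure, and $V_\Sigma=|I(x,y)|$. We write $k_U=k(\rho V_U)$ if $U$ meets $\mathcal L$, and $k_U=0$ otherwise.

Let the plane $E=\{x^1=0\}\subset\Sigma$ separate the half-spaces $H=\{x^1>0\}$ and $H'=\{x^1<0\}$. A point $z\in I(x,y)$ below $\Sigma$ counts towards $V_U$ exactly when the lens of $(z,y)$ meets $U$. That lens is open, convex and non-empty. So it meets $H$ or $H'$, and it meets both exactly when it meets $E$. The same argument applies above $\Sigma$, and therefore

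$$V_H+V_{H'}=V_\Sigma+V_E. \tag{7}$$

### 3.2 Set-up

Write $\mathbb M^d=\mathbb M^2\times E$, with $x=(X,w_x)$ and $y=(Y,w_y)$. We say that $E$ *cuts* the pair if it meets $\mathcal L$. This happens exactly when

$$X=-a(\cosh\chi_1,\sinh\chi_1),\qquad Y=b(\cosh\chi_2,\sinh\chi_2),\qquad r:=|w_y-w_x|<a+b,$$

with $a,b>0$. For cut pairs we use the variables

$$\lambda=a+b,\qquad s=a/\lambda,\qquad\delta=\lambda-r,\qquad\theta=\chi_1-\chi_2,$$

$$w_x=p-srn,\qquad w_y=p+(1-s)rn,$$

where $p\in E\cap\mathcal L$ and $n\in S^{d-3}$. The measure is

$$dx\,dy=r^{d-3}\,dX\,dY\,dn\,d\delta\,dp,\qquad dX\,dY=ab\,da\,db\,d\chi_1\,d\theta. \tag{8}$$

The segment $xy$ crosses $\Sigma$ in $H$ if $\theta<0$ and in $H'$ if $\theta>0$. With $H$ as the aperture, $\theta<0$ is the lit side and $\theta>0$ is the shadow.

Let $\Lambda(\sigma_1,\sigma_2,r)$ be the volume of the overlap of two balls in $E$ with radii $\sigma_1,\sigma_2$ and centres a distance $r$ apart. Call $Z\in I(X,Y)$ *clear* if the broken line $XZY$ passes the origin on the side $x^1>0$. Then

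$$V_H=\int dZ\,\Lambda(\sigma_1,\sigma_2,r),\qquad(\sigma_1,\sigma_2)=\begin{cases}(\tau(X,Z),\ \tau(Z,Y))&Z\text{ clear},\\(\tau(X,Z),\ \tau(Z,0)+b)&Z\text{ not clear},\ Z\prec0,\\(a+\tau(0,Z),\ \tau(Z,Y))&Z\text{ not clear},\ 0\prec Z,\end{cases} \tag{9}$$

and other $Z$ do not contribute.

To see this, note that a timelike curve can move along $E$ by any distance smaller than the proper length of its projection to $\mathbb M^2$. The longest projection through a given point of $t=0$ has a length that is concave in that point. So the supremum over the aperture is given by the straight line if that is allowed, and otherwise by the line bent at the origin.

The volume $V_E$ is given by (9) with no $Z$ counted as clear. In particular it does not depend on $\theta$. Formula (9) is invariant under boosts of $\mathbb M^2$.

For $g=\sigma_1+\sigma_2-r>0$ and $\mu=\sigma_1\sigma_2/(\sigma_1+\sigma_2)$, Appendix A shows that

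$$1-C\frac g\mu\le\frac{\Lambda(\sigma_1,\sigma_2,r)}{A_d\,\mu^{(d-3)/2}g^{(d-1)/2}}\le1, \tag{10}$$

where $A_d>0$ is a constant.

### 3.3 Uniform estimates

Put $G=V_H-V_E$ for $\theta>0$, and $G=V_\Sigma-V_H$ for $\theta<0$.

**Lemma 2.** *The following hold for all cut pairs.*

(a) $V_E\ge\zeta_d(\lambda\delta/4)^{d/2}$.

(b) *There is $m=m(a,b)\ge c\lambda^{d/2}$ such that $|V_E-m\delta^{d/2}|\le C\lambda^{d/2-1}\delta^{d/2+1}$ whenever $\delta\le\frac12\min(a,b)$.*

(c) $0\le G\le C(\lambda\delta)^{d/2}\big(\delta/(\lambda\theta^2)\big)^{3/2}$.

*Proof.* (a) By symmetry suppose that $a\ge b$. The closure of $E\cap\mathcal L$ contains a point $q$ at distance $(a-\delta)_+$ from $w_x$. It has $\tau^2(x,q)\ge a\min(a,\delta)\ge\lambda\delta/4$, and $V_E\ge|I(x,q)|$.

(b) The expansion is derived in Appendix B. The lower bound on $m$ then follows from (a).

(c) Reflection in $x^1$ exchanges $H$ with $H'$ and reverses $\theta$. By (7), $G$ is therefore even in $\theta$, and we may take $\theta>0$. By (9), $G$ is at most the integral of $\Lambda$ over clear $Z$.

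For such $Z$ the origin lies inside the triangle $XZY$. So $Z=-z_1X/a-z_2Y/b$ with $z_1,z_2>0$, and $dZ=\sinh\theta\,dz_1dz_2$. The reverse Cauchy-Schwarz inequality, with the unit vectors $-X/a$ and $Y/b$, gives

$$\tau(X,Z)\le a+z_1-z_2\cosh\theta,\qquad\tau(Z,Y)\le b+z_2-z_1\cosh\theta .$$

Thus $g\le\delta-(z_1+z_2)(\cosh\theta-1)$. The region where $g>0$ has area at most

$$\frac{\delta^2\sinh\theta}{2(\cosh\theta-1)^2}\le C\delta^2\theta^{-3}.$$

On that region $\Lambda\le C\lambda^{(d-3)/2}\delta^{(d-1)/2}$ by (10). ∎

Define the *penumbra term* by $\Pi=k_H-k_E$ for $\theta>0$ and $\Pi=k_H-k_\Sigma$ for $\theta<0$. Introduce scaled variables $\epsilon$ and $h$, and a weight $\mathcal E$, by

$$2\lambda\delta=l^2\epsilon,\qquad\sqrt{ab}\,\theta=lh,\qquad\mathcal E=\exp(-c\epsilon^{d/2}).$$

Since $V_E\le V_H\le V_\Sigma$, Lemma 2, the bound in (2) and the mean value theorem give

$$|k_E|\le C\mathcal E,\qquad\big|k_E-k(\rho m\delta^{d/2})\big|\le\frac{C\delta}{\min(a,b)}\mathcal E, \tag{11}$$

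$$|\Pi|\le C\min\big(1,\epsilon^{3/2}|h|^{-3}\big)\,\mathcal E. \tag{12}$$

Powers of $\epsilon$ have been absorbed by reducing $c$. For $\delta>\frac12\min(a,b)$, the second bound in (11) holds because each term is separately at most $C\mathcal E$. The right side of (12) is integrable over $\epsilon>0$, $h\in\mathbb R$.

### 3.4 The penumbra

Put $R=\sqrt{\epsilon+h^2}$ and $\eta=h/R$.

**Lemma 3.** *As $l\to0$ with $a,b,\epsilon,h$ fixed,*

$$\rho V_\Sigma\to\zeta_dR^d,\qquad\rho V_H\to\zeta_dR^d\psi_s(\eta),\qquad\rho V_E\to\zeta_dR^d\bar\psi_s(\eta).$$

*The resulting limit $\Pi_*$ of $\Pi$ satisfies*

$$\frac12\int_0^\infty d\epsilon\int_{\mathbb R}dh\;\Pi_*=-\frac{\hat k(3/d)}{d\,\zeta_d^{3/d}}\,\Delta_d(s), \tag{13}$$

*and $0<\Delta_d(s)\le C$.*

*Proof.* Let $\tau_0=\tau(X,Y)$, so that $\tau_0^2=\lambda^2+2ab(\cosh\theta-1)$. Then $\tau_0^2-r^2=l^2R^2+o(l^2)$, which gives the first limit.

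Boost so that $Y-X$ points along the time axis, and write

$$Z=X+\big(u\tau_0,\ l\sqrt{u(1-u)}\,\xi\big).$$

The origin lies at horizontal distance $ab\sinh\theta/\tau_0$ from the chord $XY$. Its coordinates $(u,\xi)$ therefore tend to $(s,h)$.

A segment with vertical extent $\tau_0\Delta u$ and horizontal extent $l\Delta z$ has length $\tau_0\Delta u-l^2\Delta z^2/(2\lambda\Delta u)+o(l^2)$. Hence in (9) we have $2\lambda g/l^2\to R^2-f$, where $f$ is the sum of $\Delta z^2/\Delta u$ over the segments of the path.

For the path $XZY$ this sum is $\xi^2$. For the path bent at the origin, with $u<s$, put $z=\sqrt{u(1-u)}\,\xi$ and $z_0=\sqrt{s(1-s)}\,h$. The sum is then

$$\frac{z^2}u+\frac{(z_0-z)^2}{s-u}+\frac{z_0^2}{1-s}=\xi^2+\frac{(h-\xi\cos\vartheta)^2}{\sin^2\vartheta}.$$

In the limit, $Z$ is clear when $z(1-s)/(1-u)>z_0$, that is, when $\xi\cos\vartheta>h$. The case $u>s$ follows by time reversal.

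Now $\mu\to\lambda u(1-u)$ and $dZ=\tau_0l\sqrt{u(1-u)}\,du\,d\xi$. In every case $g\le\tau_0-r-l^2\xi^2/(2\tau_0)$, so $\xi$ stays bounded and $\Lambda\le Cl^{d-1}$. By (10) and dominated convergence, each $\rho V$ tends to one and the same constant times

$$\int du\,\big(u(1-u)\big)^{d/2-1}\int d\xi\,(R^2-f)_+^{(d-1)/2},$$

with the appropriate $f$. The first limit fixes the constant, and rescaling $\xi$ by $R$ gives (3).

Next, $\frac12d\epsilon\,dh=R^2dR\,d\eta$, and for any $\psi>0$,

$$\int_0^\infty R^2k(\zeta_d\psi R^d)\,dR=\frac{\hat k(3/d)}{d\,(\zeta_d\psi)^{3/d}}.$$

Integrating first over $R$, which (12) permits, gives (13). The bound $|\Delta_d|\le C$ follows from (12) and $\hat k(3/d)\ne0$.

It remains to prove positivity. Fix $0<\eta<1$, and substitute $\xi\to-\xi$ in $\psi_s(-\eta)$. Of $(\eta-\xi\cos\vartheta)_+^2$ and $(\xi\cos\vartheta-\eta)_+^2$, one vanishes and the other is the full square. This gives the limiting form of (7),

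$$\psi_s(\eta)+\psi_s(-\eta)=1+\bar\psi_s(\eta).$$

Moreover $0<\bar\psi_s(\eta)<\psi_s(\eta)<1$. The first inequality comes from $\xi$ near $\eta\cos\vartheta$. The second comes from $u$ near $s$ and $\eta/\cos\vartheta<\xi<1$. The third comes from $\xi$ near $0$.

So the numbers $\psi_s(\pm\eta)$ lie strictly between $\bar\psi_s(\eta)$ and $1$, and the two pairs have the same sum. Since $z^{-3/d}$ is strictly convex, the integrand of (4) is strictly positive. ∎

## 4 Polyhedral Holes

### 4.1 Set-up

Up to a set of measure zero, $\tilde M$ is the union of $\tilde M_+=\{t>f_+\}$ and $\tilde M_-=\{t<-f_-\}$. By the Lipschitz condition these are a future set and a past set of $\mathbb M^d$. Intervals within either one are therefore full diamonds.

The weights $|M_\pm\cap(M_\pm-v)|$ of the regions $M_\pm=D\cap\tilde M_\pm$ are Lipschitz in $v$, because the boundaries consist of a convex surface and a Lipschitz graph. By Lemma 1, pairs within $M_+$ or within $M_-$ contribute $\mathbf 1_{d=3}|M|l^3+o(l^3)$ to $\mathcal X$.

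A timelike curve from $\tilde M_-$ to $\tilde M_+$ must cross $O=\Sigma\setminus P$. Conversely, the timelike past and future of a point of $O$ do not meet $K$. The remaining part of $\mathcal X$ is therefore

$$\mathcal X_\times=\int_{D_-\times D_+}k_O\,dx\,dy,\qquad D_\pm=D\cap\{\pm t>0\},$$

whatever the functions $f_\pm$.

Let $F_i$ be the facets of $P$. Let $E_i$ be their planes, $\nu_i$ their outward normals and $H_i$ the outer open half-spaces, so that $O=\bigcup_iH_i$. Let $p_0$ be the point where the segment $xy$ crosses $\Sigma$. Put $\Theta_i=1$ if $E_i$ cuts the pair and $\mathcal L$ misses $H_j$ for every $j\ne i$, and $\Theta_i=0$ otherwise.

If at most one of the planes cuts the pair, then almost everywhere

$$k_O=\mathbf 1_{p_0\notin P}\,k_\Sigma+\sum_i\Theta_i\big(\mathbf 1_{\theta_i>0}\,k_{E_i}+\Pi_i\big). \tag{14}$$

There are three cases to check.

- If some $H_j$ contains $\mathcal L$, every $\Theta_i$ vanishes and both sides equal $k_\Sigma$.
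- If $\mathcal L\subset P$, both sides vanish.
- Otherwise $\Theta_i=1$ for the one plane that cuts. Then $p_0\notin P$ exactly when $\theta_i<0$, and both sides equal $k_{H_i}$.

The first term on the right of (14) describes direct rays, and its weight is

$$g(v)=\big|\{x\in D_-:\ x+v\in D_+,\ p_0\notin P\}\big|\le Cv^0.$$

At fixed $x$ and $\mathbf v$ we have $p_0=\mathbf x+t_1\mathbf v/v^0$, with $t_1,|\mathbf v|\le v^0$. A change in $v^0$ thus moves both $y$ and $p_0$ by no more than that change. Since $D$ and $P$ are bounded and convex, $g$ is Lipschitz in $v^0$. By Lemma 1 the direct rays contribute $o(l^3)$.

For the other terms we fix $i$ and use the variables of Section 3.2 with $E=E_i$ and $H=H_i$. The points $X,Y,p$ range over bounded sets. In null coordinates $a^2$ is the product of the two coordinates of $X$, so $a^{-\gamma}$ is integrable in $X$ for $\gamma<2$, and likewise for $b$. Consequently,

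$$\lambda^{-\gamma}\quad(\gamma<4)\qquad\text{and}\qquad\frac1{\lambda^2\min(a,b)}\le(ab)^{-3/2}\qquad\text{are integrable in }(X,Y). \tag{15}$$

### 4.2 Two geometric estimates

The first estimate deals with facets that are not parallel to $F_i$. The lens is $\{\phi>0\}$, where

$$\phi(q)=\min\{t_1^2-|q-\mathbf x|^2,\ t_2^2-|q-\mathbf y|^2\}.$$

Let $\phi_*=\max\phi>0$. For a unit vector $\nu$, put $\Phi(z)=\max_{\nu\cdot q=z}\phi(q)$.

**Lemma 4.** *For $\gamma>0$, the set $\{z:|\Phi(z)|\le\gamma\}$ has length at most $4\min(\sqrt\gamma,\gamma/\sqrt{\phi_*})$.*

*Proof.* The function $\phi+(\nu\cdot q)^2$ is concave, and hence so is $\Phi+z^2$. Thus $\Phi(z+z')\le\Phi(z)+\Phi'(z)z'-z'^2$ for almost every $z$, which implies $\phi_*-\Phi\le\Phi'^2/4$.

So $\sqrt{\phi_*-\Phi}$ grows with slope at least 1 on each side of the maximum. Each side contributes a length at most $\sqrt{\phi_*+\gamma}-\sqrt{(\phi_*-\gamma)_+}$, and the bound follows. ∎

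As $\delta\to0$ with $X,Y,n$ fixed and $\theta\ne0$, we have $\tau^2(x,y)\to2ab(\cosh\theta-1)>0$. The lens at $\delta=0$ is then non-empty, and $\phi_*$ has a positive limit.

The second estimate deals with a facet $F_j$ parallel to $F_i$, if there is one. Let $\tilde\lambda(X,Y)$ be the analogue of $\lambda$ for $E_j$, where it is defined. The plane $E_j$ cuts the pair exactly when $r<\tilde\lambda$.

**Lemma 5.** $\displaystyle\int dX\,dY\,d\delta\;\mathcal E\;\mathbf 1\{0\le\lambda-\tilde\lambda<\delta\}=o(l^3)$.

*Proof.* Translate $X$ and $Y$ together by $z$ along $x^1$. This gives

$$\lambda(z)=\sqrt{t_1^2-(x^1+z)^2}+\sqrt{t_2^2-(y^1+z)^2},$$

which satisfies $\lambda''\le-1/t_1-1/t_2\le-c$ on its interval of definition. Also $\tilde\lambda(z)=\lambda(z+z_0)$, where $z_0>0$ is the distance between the two planes. So $\lambda-\tilde\lambda$ has $z$-derivative at least $cz_0$. The set of $(X,Y)$ with $0\le\lambda-\tilde\lambda<\delta$ therefore has measure $O(\delta)$.

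Where $\lambda>l^{2/5}$ we have $\mathcal E\le\exp(-c(l^{-8/5}\delta)^{d/2})$, so this region contributes $O(l^{16/5})$. Where $\lambda\le l^{2/5}$ we have

$$\int\mathcal E\,d\delta\le Cl^2/\lambda\le Cl^{31/10}\lambda^{-15/4},$$

so this region contributes $O(l^{31/10})$ by (15). ∎

### 4.3 Pairs cut by two planes

Suppose that $E_i$ and $E_j$ both cut the pair. Then every $\Theta$ vanishes and $V_\Sigma\ge V_O\ge\max(V_{E_i},V_{E_j})$. The two sides of (14) differ by at most

$$C\exp\big(-\rho(V_{E_i}+V_{E_j})/4\big). \tag{16}$$

First let the planes be non-parallel, and put $\Phi_j=\max_{E_j}\phi>0$. Then $V_{E_j}\ge\zeta_d\Phi_j^{d/2}$. Varying $p$ translates the lens along $E_i$, and $\nu_j$ has a non-zero component along $E_i$. Lemma 4 therefore gives

$$\int dp\;\mathbf 1_{\Phi_j>0}\,\exp\big(-c\rho\Phi_j^{d/2}\big)\le C\min\big(l,\ l^2/\sqrt{\phi_*}\big).$$

With Lemma 2(a), the integral of (16) is at most

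$$Cl^3\int\frac{dX\,dY}\lambda\,dn\,d\epsilon\;\mathcal E\,\min\big(1,\ l/\sqrt{\phi_*}\big).$$

The minimum tends to zero for $\theta\ne0$. By (15) and dominated convergence, this expression is $o(l^3)$.

If the planes are parallel, label them so that $\lambda\ge\tilde\lambda$. Since $r<\tilde\lambda$, we have $0\le\lambda-\tilde\lambda<\delta$. Lemma 5 then gives $o(l^3)$.

Thus (14) may be used for all pairs, with total error $o(l^3)$.

### 4.4 Diffracted rays

We now show that the term $\Theta_i\mathbf 1_{\theta>0}k_E$ integrates to $o(l^3)$. Its integral is

$$\int_{\theta>0}dX\,dY\,dn\int_0^\lambda d\delta\;r^{d-3}\,W(\delta)\,\Theta^\parallel(\delta)\,k_E. \tag{17}$$

Here $W(\delta)$ is the measure of the set of $p$ for which $x,y\in D$ and $\mathcal L$ misses every $H_j$ whose plane is not parallel to $E_i$. The factor $\Theta^\parallel$ is $0$ if the plane of a parallel facet also cuts the pair, and $1$ otherwise. It does not depend on $p$.

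The set measured by $W$ is an intersection of convex sets of two kinds. The first are two slices of $D$, each translated by at most $\delta$ from its position at $\delta=0$. The second are half-spaces with fixed normals, whose positions are set by the numbers $\sup_{\mathcal L}\nu_j\cdot q$, evaluated at $p=0$.

Between $0$ and $\delta$, the function $\phi$ changes by at most $C\delta$ on bounded sets. Each of the two lenses is thus contained in the set $\{\phi>-C\delta\}$ of the other. By Lemma 4, each supremum changes by at most $C\sqrt\delta$ uniformly, and by $O(\delta)$ at fixed $X,Y,n$. The same two bounds then hold for $|W(\delta)-W(0)|$.

We make three replacements in (17).

1. Replace $W(\delta)$ by $W(0)$. By (11), the error is at most
$$Cl^3\int\frac{dX\,dY}{\lambda^{3/2}}\,dn\,d\epsilon\;\sqrt\epsilon\,\mathcal E\;\frac{|W(\delta)-W(0)|}{\sqrt\delta}.$$
The last factor is bounded and tends to zero pointwise. By (15) and dominated convergence, the error is $o(l^3)$.

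2. Replace $\Theta^\parallel(\delta)$ by $\Theta^\parallel(0)$. The two differ only when $0\le\lambda-\tilde\lambda<\delta$, so the error is $o(l^3)$ by Lemma 5.

3. Replace $k_E$ by $k(\rho m\delta^{d/2})$ and $r^{d-3}$ by $\lambda^{d-3}$, and extend the range of $\delta$ to infinity. By (11), each change alters the integrand by at most $C\delta\mathcal E/\min(a,b)$. The $\delta$-integral of this is at most $Cl^4/(\lambda^2\min(a,b))$, so the error is $O(l^4)$ by (15).

The only remaining dependence on $\delta$ is in

$$\int_0^\infty k(\rho m\delta^{d/2})\,d\delta=\frac2d(\rho m)^{-2/d}\,\hat k(2/d)=0 .$$

Hence (17) is $o(l^3)$.

### 4.5 Grazing rays

In the scaled variables, the measure (8) becomes

$$dx\,dy=l^3\,\frac{\sqrt{ab}\;r^{d-3}}{2\lambda}\,da\,db\,d\chi_1\,dn\,dp\,d\epsilon\,dh .$$

The fraction is bounded, and $da\,d\chi_1=dX/a$ has finite total mass on the relevant range. So (12) supplies an integrable majorant for the term $\Theta_i\Pi_i$.

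As $l\to0$, the points $x$ and $y$ tend to $p-a\mathsf n$ and $p+b\mathsf n$, where $\mathsf n=(\cosh\chi_1,\sinh\chi_1,n)$ is null. The lens shrinks to the point $p$, so $\Theta_i\to\mathbf 1_{p\in F_i}$ almost everywhere. By Lemma 3, $l^{-3}\int\Theta_i\Pi_i\,dx\,dy$ tends to

$$-\frac{\hat k(3/d)}{d\,\zeta_d^{3/d}}\int_{F_i}dp\int d\chi_1\,dn\int_{p-a\mathsf n,\ p+b\mathsf n\,\in D}da\,db\,\sqrt{ab}\,\lambda^{d-4}\Delta_d(s).$$

Write $\mathsf n=\cosh\chi_1\,(1,\omega)$. Then

$$|\omega_\parallel|=\frac1{\cosh\chi_1},\qquad d\omega=|\omega_\parallel|^{d-2}d\chi_1\,dn,\qquad(a,b)=|\omega_\parallel|\,(t_1,t_2).$$

The integral above becomes the part of (6) that lies over $F_i$.

### 4.6 Full result

Collecting Sections 4.1 to 4.5,

$$\mathcal X=\mathbf 1_{d=3}|M|l^3-\frac{\hat k(3/d)}{d\,\zeta_d^{3/d}}\,\mathcal G(M)\,l^3+o(l^3).$$

Substitute this into (1). For $d=3$, the first term cancels $-\alpha_3l^{-2}|M|$ because $\alpha_3=-\beta_3$. For $d\ge4$, the term $-\alpha_dl^{-2}|M|$ is $o(l^{1-d})$. This proves (5).

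Finally, $\mathcal G(M)$ is finite and positive by Lemma 3, since $T_\pm$ are bounded and positive. Theorem 1 is proved. ∎

## 5 Smooth Joints and Topology Change

The divergence is not caused by the vertices of $P$ or by an outer joint. To show this, let $\mathbb T$ be a flat cubic torus of dimension $d-2$. Let $M_2$ be the part $|t|<T$ of one of the following flat two-dimensional spacetimes:

(i) a cylinder with a segment of the circle $t=0$ removed;

(ii) the trousers of [8], with the crotch at $t=0$.

Assume that the periods of $\mathbb T$ exceed $4T$. Assume the same of the lengths of the segment and its complement in (i), and of the circumferences of the legs in (ii). Put

$$\mathcal I_d=\int_{S^{d-2}}d\omega\,|\omega_\parallel|\int_0^1dt_1\int_0^1dt_2\,\sqrt{t_1t_2}\,(t_1+t_2)^{d-4}\Delta_d\Big(\frac{t_1}{t_1+t_2}\Big)>0 .$$

**Theorem 2.** *For $d\ge3$, in the isolated regime,*

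$$\lim_{l\to0}l^{d-1}\mathcal S(M_2\times\mathbb T)=-n_e\,\kappa_d\,\mathcal I_d\,|\mathbb T|\,T^{d-1},$$

*with $n_e=2$ in case (i) and $n_e=4$ in case (ii).*

*Proof.* Related points are less than $2T$ apart in time. By the assumptions on lengths, no interval wraps around a circle or meets two edges.

In case (i) there are two copies of the edge of Section 3. In case (ii) the crotch appears once in each leg and twice in the waist. Each leg is glued to a neighbourhood of each appearance in the waist along one side only. This gives four copies of the edge of Section 3.

Decomposition (14) now holds for every pair. Let $\mathcal A$ be the spatial volume. The pairs joined by a straight segment have total weight $\mathcal A(2T-v^0)_+$, less $|P|\min(v^0,2T-v^0)_+$ in case (i), where $P$ is the removed set. Lemma 1 applies with $g_0=|M_2\times\mathbb T|$.

In Section 4.4 we have $W=|\mathbb T|$ and $\Theta^\parallel=1$, so only the third replacement is needed. Section 4.5 applies to each edge with $T_\pm=T$. The conclusion follows as in Section 4.6. ∎

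In case (i) the joint consists of two smooth flat tori. Doubling $T$, within the stated range, leaves a neighbourhood of the joint unchanged and multiplies the coefficient by $2^{d-1}$. No integral of local geometric data over the joint can reproduce this.

## 6 Discussion

For $d\ge3$, the concave joints treated here contribute at order $l^{-(d-1)}$. This exceeds the conjectured logarithm, and it exceeds the order $l^{-1}$ proposed for timelike boundaries. Indeed, when $D$ is a box, Theorem 1 shows that the corner term dominates although a timelike boundary is present.

The mechanism needs rays with a component along the joint, as the factor $|\omega_\parallel|$ in (6) shows. It is absent for $d=2$, so there is no conflict with the logarithms of [8,10]. Smearing does not remove it: the mean of the smeared action equals the unsmeared mean with $l$ replaced by the smearing length [3].

If the hole and its surroundings have size $L$, and $l$ is of order $l_p$, then (5) gives $|\langle\boldsymbol S\rangle|/\hbar\sim(L/l)^{2d-3}$. For $d=4$ and $L/l=10^{60}$ this is of order $10^{300}$. The corresponding estimates in [10] are $10^{180}$ for a timelike boundary and $10^{120}$ for the Einstein-Hilbert term. The stationary phase reasoning of [10] would then suggest that holes and trousers are suppressed even more strongly than edges of space. That inference is heuristic, since our theorems concern only the mean and say nothing about fluctuations or the measure on causal sets.

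The proofs cover flat spacetimes whose joints are flat tori or bound a convex polytope in a spacelike hyperplane. We expect (6) to remain valid for a smooth convex joint, such as that of a causal diamond removed from a larger one. We have not proved this, because diffracted rays then form caustics and Lemma 2(b) would have to be replaced. Curved spacetimes and holes with timelike faces are also not treated.

## Appendix A: The Overlap of Two Balls

We prove (10). Consider the line parallel to the line of centres at transverse position $z\in\mathbb R^{d-3}$. If it meets both balls, put $\sigma_i'=\sqrt{\sigma_i^2-|z|^2}$. It then meets the overlap in a segment of length

$$\min(\sigma_1'+\sigma_2'-r,\ 2\sigma_1',\ 2\sigma_2')_+\le\Big(g-\frac{|z|^2}{2\mu}\Big)_+ .$$

Integrating over $z$ gives the upper bound, with $A_d=\int_{\mathbb R^{d-3}}(1-|z|^2/2)_+\,dz$ and $A_3=1$.

For the lower bound we may assume $g\le\mu/10$, since it is otherwise trivial for large $C$. On the ball $|z|^2\le2\mu g$ the minimum is attained by the first entry. Taylor's theorem shows that this entry is at least $g-|z|^2/(2\mu)-Cg^2/\mu$. Integrating over that ball completes the proof.

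## Appendix B: Expansion of the Diffracted Volume

We prove the expansion in Lemma 2(b). Consider the part of $V_E$ with $X\prec Z\prec0$, and boost $X$ onto the time axis. Put

$$\sigma=\tau(X,Z)=(a-f)u,\qquad\sigma'=\tau(Z,0)=(a-f)(1-u),\qquad0<u<1 .$$

Then $g=\delta-f$, so only $0<f<\delta\le a/2$ contributes.

If $Z-X=(t,z)$, then $\sigma^2=t^2-z^2$ and $\sigma'^2=(a-t)^2-z^2$. The Jacobian of $(\sigma^2,\sigma'^2)$ with respect to $(t,z)$ has modulus $4a|z|$. Counting both signs of $z$,

$$dZ=\frac{4\sigma\sigma'\,d\sigma\,d\sigma'}{\sqrt{\big(a^2-(\sigma+\sigma')^2\big)\big(a^2-(\sigma-\sigma')^2\big)}}=\mathcal J\,\sqrt{\frac{2a^3u(1-u)}f}\;df\,du,$$

where

$$\mathcal J=\Big(1-\frac fa\Big)^2\Big(1-\frac f{2a}\Big)^{-1/2}\Big(1+\frac{2af-f^2}{4(a-f)^2u(1-u)}\Big)^{-1/2}.$$

The radii in (9) are $\sigma$ and $\sigma'+b$. Their reduced radius is

$$\mu=\mu_0\big(1+O(f/a)\big),\qquad\mu_0=\frac{au(\lambda-au)}\lambda,\qquad au(1-u)\le\mu_0\le a,$$

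and $\mu/\mu_0$ is bounded above and below.

The factor $\mathcal J$, the ratio $(\mu/\mu_0)^{(d-3)/2}$ and the ratio in (10) are all bounded. Each equals $1+O\big(\delta/(au(1-u))\big)$. This part of $V_E$ is therefore

$$A_d\int_0^1du\int_0^\delta df\;\mu_0^{(d-3)/2}(\delta-f)^{(d-1)/2}\sqrt{\frac{2a^3u(1-u)}f}\;\Big[1+O\Big(\frac\delta{au(1-u)}\Big)\Big].$$

The main term is $\delta^{d/2}$ times a function of $a$ and $b$. Since $\int_0^1(u(1-u))^{-1/2}du$ is finite, the error is $O(a^{d/2-1}\delta^{d/2+1})$. The part with $0\prec Z\prec Y$ is the same with $a$ and $b$ exchanged. Adding the two parts proves the expansion.
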